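\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\DeclareMathOperator{\adj}{adj}

\title[Short proofs for linear compartmental models]{Linear compartmental models: short proofs for input-output equations and for adding a leak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work revisits two theorems of Gross, Harrington, Meshkat, and Shiu on linear compartmental models. The first gives an input-output equation in terms of the compartments from which an output can be reached. The second says that a strongly connected, identifiable model without leaks stays identifiable when one leak is added. We obtain the first by a single multiplication by an adjugate matrix, with no hypothesis on the inputs. We obtain the second by cancelling a factor from a polynomial relation, with no spanning-tree formula and no Jacobian computation. The same cancellation applies to certain models that already have leaks or are not strongly connected.
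\end{abstract}

\maketitle

\section{Introduction}

A model is structurally identifiable when ideal measurements of its inputs and outputs determine its parameters. For a linear compartmental model, this is usually tested in two steps. One finds differential equations that relate the inputs to the outputs, and then asks whether their coefficients determine the parameters.

The paper of Gross, Harrington, Meshkat, and Shiu~\cite{GHMS} contains two theorems, one for each step. The one that the authors call their main result \cite[Theorem~3.8]{GHMS} gives an input-output equation that involves only the \emph{output-reachable subgraph}. The other \cite[Theorem~4.3]{GHMS} is their principal result on operations that preserve identifiability, and concerns adding a leak. Here we prove both at full strength, without using any result from~\cite{GHMS}. Table~\ref{table:compare} compares the arguments.

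The original proof of the first theorem passes to a submodel and applies a corrected form of a formula of Meshkat, Sullivant, and Eisenberg \cite[Theorem~2]{MSE}. That formula is derived by Cramer's rule, through a formal division by a differential operator. The original proof of the second theorem expands one coefficient as a sum over spanning trees, using~\cite{GMS}, and then compares the Jacobian matrices of the two models. Later work quotes the Cramer's-rule formula \cite{BGMSS,GGMS,OPT} and the theorem on leaks \cite{BGMSS,GOS}, and we know of no shorter proof of either theorem. For equations that mix several outputs, Ponce Carrion and Sullivant~\cite{PS} recently gave a different method, based on row reduction.

\begin{table}[ht]
\centering
\small
\begin{tabular}{p{3.2cm}p{6cm}p{5.4cm}}
\hline
{\bf Result} & {\bf Proof in~\cite{GHMS}} & {\bf Proof here}\\ \hline
Input-output equation (Theorem~\ref{thm:io})
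 & Lemma on submodels; formal Cramer's rule; needs an input upstream of the output
 & One multiplication by an adjugate; no condition on inputs\\ \hline
Adding a leak (Theorem~\ref{thm:leak})
 & Spanning-tree formula; expansion of all coefficients in the leak parameter; block form and minor of the Jacobian
 & One triangular matrix; one cancellation in a polynomial relation\\ \hline
\end{tabular}
\medskip
\caption{Ingredients of the proofs. Both proofs of the second result also use a standard test for local injectivity of polynomial maps (here, Proposition~\ref{prop:test}).}
\label{table:compare}
\end{table}

The two simplifications differ in size. The first theorem already had a short proof, and ours rests on the identity that underlies Cramer's rule. The gain is that the division, the auxiliary statements, and two hypotheses disappear. For the second theorem the mechanism changes. We only need to know that some coefficient is zero without the leak and nonzero with it, and we never compute that coefficient or any derivative.

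Section~\ref{sec:background} fixes notation. Sections~\ref{sec:io} and~\ref{sec:leak} contain the two proofs, followed by an extension of the second theorem (Proposition~\ref{prop:trap}). Examples are in Section~\ref{sec:ex}, and Section~\ref{sec:discussion} is a brief discussion.

\section{Background}\label{sec:background}

We use the notation of~\cite{GHMS}. A \emph{linear compartmental model} $\M=(G,In,Out,Leak)$ consists of a finite directed graph $G=(V,E)$, without loops or multiple edges, and subsets $In,Out,Leak\subseteq V$ with $Out\neq\emptyset$. Vertices are called \emph{compartments}. The model has a parameter $a_{ij}$ for each edge $j\to i$ and a parameter $a_{0j}$ for each $j\in Leak$. We put $a_{ij}=0$ or $a_{0j}=0$ when the edge or leak is absent. The \emph{compartmental matrix} $A$ has off-diagonal entries $a_{ij}$, and its $j$-th diagonal entry is
\[
-a_{0j}-\sum_{k\in V\setminus\{j\}}a_{kj}~.
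\]
Thus the entries of column $j$ add up to $-a_{0j}$. The ODEs of the model are
\begin{equation}\label{eq:ode}
x'=Ax+u~,\qquad y_i=x_i\quad\text{for } i\in Out~,
\end{equation}
where the inputs $u_j(t)$ are smooth and $u_j\equiv0$ for $j\notin In$. The model is \emph{strongly connected} if $G$ contains a directed path from any compartment to any other.

\subsection{Input-output equations}

An \emph{input-output equation} is a relation among the parameters, inputs, outputs, and their derivatives that every solution of~\eqref{eq:ode} satisfies. We write $\partial=d/dt$.

For a square matrix $B$, let $B_{ji}$ be the submatrix obtained by deleting row $j$ and column~$i$. The empty matrix has determinant $1$. The \emph{adjugate} $\adj(B)$ has $(i,j)$-entry $(-1)^{i+j}\det B_{ji}$. Over any commutative ring, cofactor expansion gives
\begin{equation}\label{eq:adj}
\adj(B)\,B=\det(B)\,I~.
\end{equation}

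\subsection{Identifiability}

Identifiability will be defined through the following property. A polynomial map $c:\R^m\to\R^N$ is \emph{generically locally one-to-one} if every point outside some set of measure zero has a neighborhood on which $c$ is injective.

Polynomials $f_1,\dots,f_m$ are \emph{algebraically independent} if $P(f_1,\dots,f_m)\neq0$ for every nonzero real polynomial $P$. Jacobi's classical criterion \cite[\S3.10]{Humphreys} states that $m$ real polynomials in $m$ variables are algebraically independent if and only if their Jacobian determinant is a nonzero polynomial. So the usual rank test \cite[Proposition~2]{MSE} takes the following well-known form.

\begin{proposition}\label{prop:test}
A polynomial map $c:\R^m\to\R^N$ is generically locally one-to-one if and only if some $m$ of its coordinates are algebraically independent.
\end{proposition}

\begin{proof}
Both conditions hold if $m=0$. For $m\geq1$, the second says that some $m\times m$ minor of the Jacobian matrix is a nonzero polynomial. In that case the inverse function theorem applies off the zero set of this minor, which has measure zero. Otherwise the largest rank of the Jacobian is less than $m$. This rank is attained on a nonempty open set, and by the constant rank theorem $c$ is injective near no point of that set.
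\end{proof}

\section{Results on input-output equations}\label{sec:io}

In this section we prove \cite[Theorem~3.8]{GHMS}, after recalling the objects in its statement.

\begin{defn}
For $i\in Out$, the \emph{output-reachable subgraph to $y_i$} is the subgraph $H$ of $G$ induced by the set $V_H$ of compartments that have a directed path to $i$, including $i$ itself. We write $A_H$ for the submatrix of $A$ with rows and columns in $V_H$.
\end{defn}

\begin{rmk}
In~\cite{GHMS}, $A_H$ is introduced as the compartmental matrix of the \emph{restriction} of $\M$ to $H$. There, each edge leaving $H$ is removed and its rate is added to the leak rate of its source. This leaves every diagonal entry unchanged, so the two definitions agree.
\end{rmk}

\begin{theorem}[Input-output equation]\label{thm:io}
Let $\M$ be any linear compartmental model, let $i\in Out$, and let $H$ be the output-reachable subgraph to $y_i$. Number the compartments so that $V_H=\{1,\dots,r\}$. Then
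\begin{equation}\label{eq:io}
\det(\partial I-A_H)\,y_i~=~\sum_{j\in In\cap V_H}(-1)^{i+j}\det(\partial I-A_H)_{ji}\,u_j
\end{equation}
is an input-output equation for $\M$.
\end{theorem}

\begin{proof}
If $k\to j$ is an edge and $j\in V_H$, then $k\in V_H$. So the first $r$ ODEs in~\eqref{eq:ode} read $Bx_H=u_H$, where $B=\partial I-A_H$ and $x_H,u_H$ are the first $r$ coordinates of $x,u$. For any parameter values, the entries of $B$ lie in the commutative ring $\R[\partial]$. Applying $\adj(B)$ and using~\eqref{eq:adj}, we get $\det(B)\,x_H=\adj(B)\,u_H$. Row $i$ of this equality is~\eqref{eq:io}.
\end{proof}

\begin{rmk}\label{rmk:io}
The statement in~\cite{GHMS} also assumes that $\M$ has an input and that some input has a path to $i$. These hypotheses serve the appeal to Cramer's rule \cite[Remark~2.5]{GHMS}, and the proof above has no use for them. The sign $(-1)^{i+j}$, printed in front of the sum in~\cite{GHMS}, belongs inside it and refers to positions in $A_H$. That is the purpose of our numbering (see Example~\ref{ex:sign}). Multiplying by the adjugate in place of dividing is the familiar ``determinant trick''; see \cite[proof of Proposition~2.4]{AM}.
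\end{rmk}

Following \cite[Definition~3.9]{GHMS}, we use these equations to define identifiability.

\begin{defn}\label{def:identifiable}
The \emph{coefficients} of $\M$ are the coefficients of the $y_i$, the $u_j$, and their derivatives in the equations~\eqref{eq:io}, for all $i\in Out$. They are polynomials in the parameters, and together they form the \emph{coefficient map} $c:\R^{|E|+|Leak|}\to\R^N$. The model is \emph{generically locally identifiable from the coefficient map}, or \emph{identifiable} for short, if $c$ is generically locally one-to-one.
\end{defn}

We keep the coefficients that are constant, since they have no effect on injectivity.

\section{Identifiability results on adding a leak}\label{sec:leak}

By Proposition~\ref{prop:test}, a model with one more parameter needs one more algebraically independent coefficient. The next lemma shows where to find it. Throughout this section, $\lambda$ denotes the new parameter, and $\overline f$ denotes the result of setting $\lambda=0$ in a polynomial~$f$.

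\begin{lemma}\label{lem:cancel}
Let $f_0,\dots,f_m$ be real polynomials in $\lambda$ and other variables, with $f_0\neq0$ and $\overline{f_0}=0$. If $\overline{f_1},\dots,\overline{f_m}$ are algebraically independent, then so are $f_0,f_1,\dots,f_m$.
\end{lemma}

\begin{proof}
If not, take a nonzero $P(z_0,\dots,z_m)$ of least degree with $P(f_0,\dots,f_m)=0$. Setting $\lambda=0$ gives $P(0,\overline{f_1},\dots,\overline{f_m})=0$. Hence $P(0,z_1,\dots,z_m)=0$, that is, $P=z_0Q$. Cancelling $f_0$ gives $Q(f_0,\dots,f_m)=0$, which contradicts the choice of $P$.
\end{proof}

We can now prove \cite[Theorem~4.3]{GHMS}. The assumption made there that $\M$ has an input is not needed.

\begin{theorem}[Adding one leak]\label{thm:leak}
Let $\M$ be a strongly connected linear compartmental model with no leaks, and form $\tM$ by adding a leak at any compartment $\ell$. If $\M$ is identifiable, then so is $\tM$.
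\end{theorem}

\begin{proof}
Let $\lambda=a_{0\ell}$ and $m=|E|$, and let $A$ and $\widetilde A$ be the two compartmental matrices. Setting $\lambda=0$ turns the coefficients of $\tM$ into those of $\M$. So, by Proposition~\ref{prop:test}, $\tM$ has coefficients $f_1,\dots,f_m$ such that $\overline{f_1},\dots,\overline{f_m}$ are algebraically independent.

Let $f_0=\det(-\widetilde A)$. As $H=G$, this is the coefficient of $y_i$ in~\eqref{eq:io} for any output $i$. The entries in each column of $A$ add up to zero, so $\overline{f_0}=0$. To see that $f_0\neq0$, choose for each compartment $j\neq\ell$ the first edge of a shortest path from $j$ to $\ell$. Give these edges and the leak rate $1$, and give all other edges rate $0$. With the compartments ordered by distance to $\ell$, the matrix $-\widetilde A$ is then triangular with ones on the diagonal, so $f_0$ takes the value $1$.

By Lemma~\ref{lem:cancel}, the $m+1$ coefficients $f_0,\dots,f_m$ are algebraically independent. Hence $\tM$ is identifiable, by Proposition~\ref{prop:test}.
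\end{proof}

\begin{rmk}
The ideas of singling out $f_0$ and of setting $\lambda=0$ come from~\cite{GHMS}, and our choice of rates picks out one term of the spanning-tree sum used there. That $f_0\neq0$ was shown earlier, by diagonal dominance, in \cite[\S2]{MSE}. Lemma~\ref{lem:cancel} is the textbook argument that a proper subvariety of an irreducible variety has smaller dimension \cite[Chapter~I, \S6]{Shafarevich}. Our contribution is to observe that this argument replaces both the formula for $f_0$ and the comparison of Jacobian matrices.
\end{rmk}

The proof extends beyond strongly connected models. A \emph{trap} is a strong component of $G$ that has no leak and no edge leaving it. The models in Theorem~\ref{thm:leak} are those in which all of $G$ is a trap.

\begin{proposition}[Adding a leak to a trap]\label{prop:trap}
Let $\M$ be an identifiable linear compartmental model, and form $\tM$ by adding a leak at a compartment $\ell$ of a trap $C$. Then $\tM$ is identifiable if and only if $C$ contains an output.
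\end{proposition}

\begin{proof}
If $C$ contains no output, then $\ell$ has no path to an output. So $\lambda=a_{0\ell}$ occurs in no coefficient, and $\tM$ is not identifiable.

Now let $i$ be an output in $C$, with output-reachable subgraph $H$. Since $i$ and $\ell$ have paths to each other, $V_H$ is the set of compartments with a path to $\ell$. In particular, $H$ contains $C$ and every path that ends at $\ell$. Let $f_0=\det(-\widetilde A_H)$, the coefficient of $y_i$. The $|C|$ columns of $A_H$ indexed by $C$ vanish outside the rows in $C$, and each has entry sum zero. They therefore lie in a space of dimension $|C|-1$, so $\overline{f_0}=0$. Choosing rates in $H$ as in the previous proof, with all other parameters equal to $0$, shows that $f_0\neq0$. Adding a leak changes no output-reachable subgraph, so setting $\lambda=0$ again gives the coefficients of $\M$. We conclude as before from Lemma~\ref{lem:cancel} and Proposition~\ref{prop:test}, with $m=|E|+|Leak|$.
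\end{proof}

\begin{rmk}
For strongly connected models with an input, Ovchinnikov, Pogudin, and Thompson~\cite{OPT} showed that the coefficient map captures identifiability from data. For other models with several outputs, it can miss identifiable parameters~\cite{PS}. Proposition~\ref{prop:trap} is a statement about the coefficient map only.
\end{rmk}

\section{Examples}\label{sec:ex}

\begin{eg}[The sign]\label{ex:sign}
Let $G$ be the path $1\to3\to2$, with $In=\{1\}$, $Out=\{3\}$, and no leaks. Then $V_H=\{1,3\}$ and
\[
\partial I-A_H=\begin{pmatrix}\partial+a_{31}&0\\-a_{31}&\partial+a_{23}\end{pmatrix}.
\]
The second row of the adjugate is $(a_{31},\ \partial+a_{31})$, which yields
\[
(\partial+a_{31})(\partial+a_{23})\,y_3=a_{31}u_1~.
\]
The relevant minor is $-a_{31}$. So the correct sign is $(-1)^{1+2}$, from the positions in $A_H$, rather than $(-1)^{1+3}$, from the original labels.
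\end{eg}

\begin{eg}[Adding a leak]\label{ex:leak}
Let $G$ be $1\rightleftarrows2$, with $In=\{1\}$ and $Out=\{2\}$, and add a leak $\lambda=a_{01}$. The result is the running example of~\cite{OPT}, with equation
\[
y_2''+(\lambda+a_{12}+a_{21})\,y_2'+\lambda a_{12}\,y_2=a_{21}u_1~.
\]
In the proof of Theorem~\ref{thm:leak}, we may take $f_1=\lambda+a_{12}+a_{21}$ and $f_2=a_{21}$, while $f_0=\lambda a_{12}$. The coefficient map is injective before the leak is added, and is symmetric in $\lambda$ and $a_{12}$ afterward. Thus global identifiability need not be preserved.
\end{eg}

\begin{eg}[Adding a second leak]
Let $G$ be $1\to2$, with $In=Leak=\{1\}$ and $Out=\{2\}$. The equation $y_2''+(a_{01}+a_{21})y_2'=a_{21}u_1$ shows that this model is identifiable. It has a leak and is not strongly connected, so Theorem~\ref{thm:leak} does not apply. However, $\{2\}$ is a trap that contains an output. By Proposition~\ref{prop:trap}, the model with leaks in both compartments is identifiable.
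\end{eg}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:leak} explains why the first leak does no harm. Conservation of mass forces one coefficient to vanish, and a leak frees that coefficient, so the number of independent coefficients rises by at least one. The argument gives no upper bound on this rise, so it says nothing about removing a leak. Indeed, the converse of Theorem~\ref{thm:leak}, proposed in \cite[Conjecture~4.5]{GHMS}, was disproved by Gogishvili~\cite{Gogishvili}. Since Lemma~\ref{lem:cancel} makes no reference to leaks, it may also be useful for other operations that add one parameter, such as adding an edge.

\end{document}
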